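\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\Fix}{\mathrm{Fix}}

\title[A short proof of the strict-EKR property]{A short proof of the strict-EKR property for $\agl(n,2)$ and for all $3$-transitive groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of permutations is intersecting if any two of its members agree at some point. A transitive group has the strict-EKR property if its largest intersecting sets are exactly the cosets of point stabilizers. Pantangi proved, by means of character sums, that $\agl(n,2)$ has this property, and thereby completed the proof of a conjecture of Meagher and Spiga on $3$-transitive groups. In this article, we prove Pantangi's theorem in about a page, using only linear algebra over $\F_2$. The same argument gives his stability theorem with an explicit constant: an intersecting set in $\agl(n,2)$ with at least $9/10$ of the maximum size lies in a coset of a point stabilizer. We also deduce the strict-EKR property of all $3$-transitive groups from the known EKR-module property, with no further case analysis and no computer calculation.
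\end{abstract}

\maketitle

\section{Introduction}
The Erd\H{o}s--Ko--Rado (EKR) Theorem \cite{EKR} says that, for $n>2k$, a family of pairwise intersecting $k$-subsets of an $n$-set has at most $\binom{n-1}{k-1}$ members, and that a family of this size consists of all the $k$-subsets through one point.

We are concerned with its analogue for a transitive group $G\leq\Sym(\Omega)$ of finite degree $N$. Two elements of $G$ \emph{intersect} if they agree at some point of $\Omega$, and a subset of $G$ is \emph{intersecting} if every two of its elements intersect. The \emph{canonical} intersecting sets are the sets
\[\I_{x\to y}=\{g\in G\ :\ g(x)=y\}\qquad (x,y\in\Omega),\]
each of size $|G|/N$. An intersecting set of the largest possible size is called \emph{maximum}. The group has the \emph{strict-EKR property} if it has no maximum intersecting sets other than the canonical ones.

This property was established for $\Sym(n)$ in \cite{CK,LM}, for $\Alt(n)$ with $n\geq5$ in \cite{KW}, for $\pgl(2,q)$ in \cite{MSp}, and for $\psl(2,q)$ with $q>3$ odd in \cite{LPSX}. It fails for some $2$-transitive groups, such as $\pgl(n,q)$ with $n\geq3$ (see \cite{Spiga}). Meagher and Spiga \cite{MSp} conjectured that it holds for every $3$-transitive group. The last infinite family to be settled was $\agl(n,2)$ acting on $\F_2^n$.

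\begin{theorem}[Pantangi \cite{P}]\label{thm:agl}
For every $n\geq1$, the maximum intersecting sets in $\agl(n,2)$ are exactly the canonical ones.
\end{theorem}

The proof in \cite{P} uses the Module Method of Ahmadi and Meagher \cite{AM} to reduce the theorem to finding the rank of a matrix indexed by derangements. That rank is found by decomposing the permutation character on ordered pairs and evaluating a sum for each of its five irreducible constituents.

Our main purpose is to give a direct proof, which quotes no earlier result and needs no characters or eigenvalues. It starts from the observation, used by Meagher and Sin \cite[\S3]{MSi}, that a maximum intersecting set $S$ has exactly one element with each linear part. We may suppose that $S$ contains the identity. We show that the transvections in $S$ then single out, from each pair of parallel hyperplanes, one in which every element of $S$ has a fixed point. Some element of $S$ has only one fixed point. All the chosen hyperplanes pass through that point, and this forces every element of $S$ to fix it.

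In \cite{P}, the conjecture is deduced from Theorem~\ref{thm:agl} by going through the list of $3$-transitive groups. This requires the earlier strict-EKR theorems for $\Alt(n)$, $\psl(2,q)$ and the Mathieu groups, and a computer check for $\Alt(7)\ltimes\F_2^4$. We simplify this part too.

\begin{theorem}[Pantangi \cite{P}]\label{thm:3t}
The strict-EKR property holds for all finite $3$-transitive groups.
\end{theorem}

Our proof treats all these groups at once. Its one external input is Theorem~\ref{thm:module} below, a general fact about $2$-transitive groups which is also invoked in \cite{P}, and which depends on the classification of finite simple groups. The method of comparing second and third moments is due to Ellis, Filmus and Friedgut \cite{EFF}, who used it for $\Sym(n)$ with $n$ large. Plaza \cite{Plaza} noticed that it needs only $3$-transitivity. What we add is that, with exact constants, it settles every degree $N\geq4$.

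Hilton and Milner \cite{HM} showed that the sets in an intersecting family have a common point even when the family is somewhat smaller than the EKR bound. Such stability theorems were proved for $\Sym(n)$ by Ellis \cite{Ellis}, for $\pgl(2,q)$ by Plaza \cite{Plaza}, and for $\agl(n,2)$ by Pantangi \cite{P}. The last of these has an unspecified constant, and relies on lower bounds for character degrees and on the main theorem of \cite{EFF}. Adding an averaging step to our proof of Theorem~\ref{thm:agl} gives an explicit version.

\begin{theorem}\label{thm:stability}
For every $n\geq1$, each intersecting set $S\subseteq\agl(n,2)$ with $|S|\geq\frac{9}{10}|\gl(n,2)|$ is contained in a canonical intersecting set.
\end{theorem}

The paper is arranged as follows. Notation and background are in \S~\ref{sec:background}. In \S~\ref{sec:agl}, we derive Theorem~\ref{thm:agl} from a single lemma, Lemma~\ref{lem:key}, whose proof is in \S~\ref{sec:key}. These two short sections, with the notation of \S~\ref{sec:affine}, are the whole proof of Theorem~\ref{thm:agl}. Theorems~\ref{thm:3t} and~\ref{thm:stability} are proved in \S~\ref{sec:3t} and \S~\ref{sec:stability}.

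\section{Notation and Background.}\label{sec:background}
We write $\Fix(g)$ for the set of fixed points of a permutation $g$, and call $g$ a \emph{derangement} if this set is empty. Left multiplication by a group element preserves both intersecting sets and canonical sets. We may therefore always replace an intersecting set $S$ by $s^{-1}S$ with $s\in S$, so that it contains the identity.

\subsection{The group $\agl(n,2)$.}\label{sec:affine}
Let $V=\F_2^n$. The group $\agl(n,2)$ consists of the maps $g(x)=Mx+v$ with $M\in\gl(n,2)$ and $v\in V$. We call $M$ the \emph{linear part} of $g$. For $n=1$ the group is $\Sym(2)$, and Theorems~\ref{thm:agl} and~\ref{thm:stability} are trivial. From now on, $n\geq2$.

Two distinct maps with the same linear part agree nowhere. So the elements of an intersecting set have distinct linear parts.

The set $\Fix(g)$ is either empty or a coset of $\ker(M+I)$. Identify $V$ with $\F_{2^n}$, and let $Z\in\gl(n,2)$ be multiplication by an element other than $0$ and $1$. Then $Z+I$ is invertible, so every map with linear part $Z$ has exactly one fixed point.

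For a non-zero linear functional $\ell:V\to\F_2$, we set
\[L_\ell:=\{x\mapsto x+\ell(x)w\ :\ w\in\ker\ell\}\subseteq\gl(n,2).\]
These $2^{n-1}$ maps are the identity and the transvections with axis $\ker\ell$.

\subsection{Derangements in $3$-transitive groups.}
The next lemma is the last step in the proofs of Theorems~\ref{thm:3t} and~\ref{thm:stability}. Finishing by such a count of derangements is standard; compare \cite{Ellis,Plaza,P}.

\begin{lemma}\label{lem:third}
Let $G$ be $3$-transitive of degree $N\geq 3$, let $S\subseteq G$ be intersecting, and let $T$ be a canonical intersecting set. If
\[\frac{|T\setminus S|}{|T|}<\frac{N}{3(N-1)},\]
then $S\subseteq T$.
\end{lemma}
\begin{proof}
Let $f(g)=|\Fix(g)|$. By the orbit-counting lemma, each of $f$, $f(f-1)$ and $f(f-1)(f-2)$ has mean $1$ on $G$. So
\[\frac{(1-f)(2-f)(3-f)}{6}=1-f+\binom f2-\binom f3\]
has mean $1/3$. This function is $1$ on derangements and at most $0$ elsewhere, so there are at least $|G|/3$ derangements.

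Suppose that $T=\I_{x\to y}$ and $s\in S\setminus T$. The $N-1$ sets $\I_{x\to u}$ with $u\neq x$ cover the derangements, and the stabilizer $G_x$ permutes these sets transitively by conjugation. One of them is $s^{-1}T$, which therefore contains at least $\frac{|G|}{3(N-1)}=\frac{N|T|}{3(N-1)}$ derangements. The corresponding elements of $T$ do not intersect $s$, and so lie outside $S$. This contradicts the hypothesis.
\end{proof}

\subsection{The EKR-module property.}
The following result is used only in \S~\ref{sec:3t}. Part (1) is due to Meagher, Spiga and Tiep \cite{MST}. Part (2) is the main theorem of Meagher and Sin \cite{MSi}; a gap in their treatment of almost simple groups is repaired in \cite{Pnote}.

\begin{theorem}\label{thm:module}
Let $S$ be a maximum intersecting set in a finite $2$-transitive group $G$ of degree $N$. Then
\begin{enumerate}
\item $|S|=|G|/N$; and
\item the indicator function $\ind_S$ is a complex linear combination of the indicator functions of the canonical intersecting sets.
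\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:agl}.}\label{sec:agl}
We use the following lemma, which is proved in \S~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $S\subseteq\agl(n,2)$ be an intersecting set containing the identity, and let $\ell$ be a non-zero linear functional on $V$. Suppose that more than half of the elements of $L_\ell$ are linear parts of elements of $S$. Then there is an $\varepsilon\in\F_2$ such that every element of $S$ has a fixed point in the hyperplane $\{x:\ell(x)=\varepsilon\}$.
\end{lemma}

Let $S$ be a maximum intersecting set, and assume that it contains the identity. Its elements have distinct linear parts, and it is at least as large as a canonical set, which has size $|\gl(n,2)|$. So every element of $\gl(n,2)$ occurs exactly once as a linear part in $S$. In particular $Z$ occurs, so some $z\in S$ has a unique fixed point $a$.

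Lemma~\ref{lem:key} applies to every non-zero $\ell$, and its conclusion for the element $z$ shows that $\varepsilon=\ell(a)$. Thus, for every non-zero $\ell$,
\begin{equation}\label{eq:meets}
\text{each $g\in S$ has a fixed point $x$ with $\ell(x+a)=0$.}
\end{equation}
If some $g\in S$ did not fix $a$, then $\Fix(g)+a$ would be an affine subspace not containing $0$. Some linear functional would be identically $1$ on it, contrary to \eqref{eq:meets}. Hence $S\subseteq\I_{a\to a}$, and equality holds because the two sets have the same size. \qed

\section{Proof of Theorem~\ref{thm:3t}.}\label{sec:3t}
Let $S$ be a maximum intersecting set in a $3$-transitive group $G\leq\Sym(\Omega)$ of degree $N$, so that $|S|=|G|/N$. If $N=3$, then $S$ consists of two permutations with a common value at some point, and is canonical. Assume that $N\geq4$, and write $\E$ for the mean over $G$.

Put $\varphi:=\ind_S-1/N$. Since $1=\sum_y\ind_{\I_{x\to y}}$, Theorem~\ref{thm:module} gives, on taking real parts, a real matrix $(b_{xy})$ with
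\[\varphi(g)=\sum_{x\in\Omega}b_{x,g(x)}\qquad(g\in G).\]
We may assume that all its row and column sums are zero. Indeed, subtracting the row means and then the column means changes the right-hand side by a constant, and this constant is zero because both sides then have mean zero.

Let $\sigma_k:=\sum_{x,y}b_{xy}^k$. We compute the moments of $\varphi$ as in \cite[\S3]{EFF}. The vanishing of the row and column sums gives
\begin{equation}\label{eq:sums}
\sum_{x'\neq x,\ y'\neq y}b_{x'y'}=b_{xy}
\qquad\text{and}\qquad
\sum_{\substack{x_1,x_2,x_3\ \mathrm{distinct}\\ y_1,y_2,y_3\ \mathrm{distinct}}}b_{x_1y_1}b_{x_2y_2}b_{x_3y_3}=4\sigma_3.
\end{equation}
For the second identity, note that vectors $u,v,w$ with coordinate sum zero satisfy
\[\sum_{i,j,k\ \mathrm{distinct}}u_iv_jw_k=-\sum_{i\neq j}u_iv_j(w_i+w_j)=2\sum_iu_iv_iw_i,\]
and apply this first to the $y_i$ and then to the $x_i$. Expanding the powers of $\varphi$ and using $3$-transitivity and \eqref{eq:sums}, we get
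\begin{align*}
\E\varphi^2&=\frac{\sigma_2}{N}+\frac{\sigma_2}{N(N-1)}=\frac{\sigma_2}{N-1},\\
\E\varphi^3&=\frac{\sigma_3}{N}+\frac{3\sigma_3}{N(N-1)}+\frac{4\sigma_3}{N(N-1)(N-2)}=\frac{N\sigma_3}{(N-1)(N-2)}.
\end{align*}
The definition of $\varphi$ gives $\E\varphi^2=(N-1)/N^2$ and $\E\varphi^3=(N-1)(N-2)/N^3$. Therefore a largest entry $b_{xy}$ of the matrix satisfies
\[b_{xy}\geq\frac{\sigma_3}{\sigma_2}=\frac{(N-2)^2}{N^2}.\]

Let $T=\I_{x\to y}$. By $2$-transitivity and the first identity in \eqref{eq:sums}, the mean of $\varphi$ on $T$ is $b_{xy}+b_{xy}/(N-1)$. Hence
\[\frac{|T\setminus S|}{|T|}=1-\frac1N-\frac{Nb_{xy}}{N-1}\leq\frac{2N-3}{N(N-1)}<\frac{N}{3(N-1)},\]
where the last inequality is equivalent to $(N-3)^2>0$. Lemma~\ref{lem:third} gives $S\subseteq T$, and so $S=T$. \qed

\section{Proof of Theorem~\ref{thm:stability}.}\label{sec:stability}
Let $A$ be the set of linear parts of elements of $S$, so that $|A|\geq\frac9{10}|\gl(n,2)|$. Choose $M\in\gl(n,2)$ uniformly at random, and call a non-zero functional $\ell$ \emph{bad} if at least half of $ML_\ell$ lies outside $A$. The expected proportion of $ML_\ell$ outside $A$ is at most $1/10$. By Markov's inequality, each of the $2^n-1$ functionals is bad with probability at most $1/5$. By Markov's inequality again, the probability that at least $2^{n-2}$ of them are bad is less than $4/5$. Each of the events $M\notin A$ and $MZ\notin A$ has probability at most $1/10$. So we can fix $M$ such that $M,MZ\in A$ and fewer than $2^{n-2}$ functionals are bad.

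Replace $S$ by $s^{-1}S$, where $s\in S$ has linear part $M$. Now $S$ contains the identity and an element with linear part $Z$, whose unique fixed point we call $a$. As in \S~\ref{sec:agl}, Lemma~\ref{lem:key} shows that \eqref{eq:meets} holds for every non-zero $\ell$ that is not bad.

Let $T=\I_{a\to a}$ and $g\in S\setminus T$. Suppose that $\Fix(g)=\{x,y\}$, where possibly $x=y$. The non-zero vectors $x+a$ and $y+a$ are equal or linearly independent, so at least $2^{n-2}$ functionals take the value $1$ on both. One of these is not bad, which contradicts \eqref{eq:meets}. Since $\Fix(g)$ is a non-empty affine subspace, it must have at least four points. So the linear part of $g$ fixes at least three non-zero vectors, and hence at least six ordered pairs of distinct non-zero vectors.

The group $\gl(n,2)$ is transitive on such pairs, so its elements fix one pair on average, and at most one sixth of them fix six or more. Thus $|S\setminus T|\leq|\gl(n,2)|/6=|T|/6$, and
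\[\frac{|T\setminus S|}{|T|}\leq\frac1{10}+\frac16<\frac13.\]
As $\agl(n,2)$ is $3$-transitive, Lemma~\ref{lem:third} gives $S\subseteq T$. \qed

\section{Proof of Lemma~\ref{lem:key}.}\label{sec:key}
Let $W=\ker\ell$. For $\varepsilon\in\F_2$ and $w\in W$, define
\[t_{\varepsilon,w}(x):=x+(\ell(x)+\varepsilon)w.\]
This map fixes the hyperplane $\ell=\varepsilon$ pointwise and translates its complement by $w$.

An element of $S$ with linear part in $L_\ell$ has the form $x\mapsto x+\ell(x)w+v$. It intersects the identity, so $v\in\{0,w\}$, and the element is $t_{0,w}$ or $t_{1,w}$. For non-zero $w,w'\in W$, the maps $t_{0,w}$ and $t_{1,w'}$ do not intersect, because each point is fixed by one and moved by the other. Also $t_{0,0}=t_{1,0}$. Hence there is a single $\varepsilon$ such that $t_{\varepsilon,w}\in S$ for more than half of the vectors $w\in W$.

Let $H=\{x:\ell(x)=\varepsilon\}$ and $H'=V\setminus H$. Suppose that some $g\in S$ has no fixed point in $H$, and consider the affine map $D(x):=g(x)+x$. Then $g$ can agree with $t_{\varepsilon,w}$ only at a point $x\in H'$, and at such a point $D(x)=w$. So the affine subspace $D(H')$ contains more than half of $W$, and therefore all of $W$. As $|H'|=|W|$, we have
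\[D(H')=W.\]
It follows that $g(H')\subseteq H'+W=H'$. Being a permutation, $g$ then preserves $H$ as well, so $D(H)\subseteq W$. But $H$ is a translate of $H'$, so $D(H)$ is a translate of $D(H')=W$. Thus $D(H)=W$. In particular $0\in D(H)$, which means that $g$ has a fixed point in $H$, a contradiction. \qed

\section{Further Work.}
We have not tried to optimize the constant $9/10$ in Theorem~\ref{thm:stability}, and it would be interesting to find the largest intersecting sets in $\agl(n,2)$ that lie in no canonical set. The classification of finite simple groups enters this article only through Theorem~\ref{thm:module}. A positive answer to the following question would remove it from the proof of Theorem~\ref{thm:3t}.

\begin{question}
Can Theorem~\ref{thm:module} be proved for $3$-transitive groups without the classification?
\end{question}

\end{document}
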